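\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Random Beamforming at Finite Size:\\ Sharp Uniform Bounds for the Deterministic Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ transmitters that use independent Haar isometric precoders over deterministic channels. Couillet, Hoydis and Debbah proved that the normalized mutual information approaches a deterministic equivalent in the large system limit, for bounded channels and powers, fixed $K$ and signal-to-noise ratio (SNR), and loads bounded away from one. We replace this limit by an inequality that needs none of these hypotheses. The total ergodic mutual information minus its deterministic equivalent always lies between $-2K$ and $K/2$ nats. On the upper side we find the exact worst case for given numbers of transmit antennas and streams, and the constant $1/2$ is optimal. On the lower side the order $K$ is optimal. The best lower constant is $1-\log2$ for two-antenna transmitters and lies between $1-\log 2$ and $2$ in general. The proofs use spherical functions, a comparison of harmonic measures, and the capacity of stable polynomials.
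\end{abstract}

\section{Introduction}

We study the multiple access channel
\begin{equation}\label{eq:channel}
y=\sum_{k=1}^K H_kW_kP_k^{1/2}s_k+n
\end{equation}
under the following conventions:
\begin{itemize}
\item[(i)] $H_k\in\CC^{N\times N_k}$ is deterministic, and $R_k=H_kH_k^*$;
\item[(ii)] $W_k$ consists of the first $n_k$ columns of an $N_k\times N_k$ Haar unitary matrix $U_k$, where $1\le n_k\le N_k$ and $U_1,\dots,U_K$ are independent;
\item[(iii)] $P_k$ is a nonnegative diagonal $n_k\times n_k$ matrix, and $\tilde P_k$ is $P_k$ padded with zeros to size $N_k\times N_k$;
\item[(iv)] the inputs $s_k\sim\mathcal{CN}(0,I_{n_k})$ and the noise $n\sim\mathcal{CN}(0,\sigma^2I_N)$, $\sigma^2>0$, are independent of each other and of the precoders.
\end{itemize}
A transmitter with $H_k=0$ or $P_k=0$ can be deleted, so we suppose there is none. Put $c_k=n_k/N_k$ and $\bar c_k=N_k/N$. The mutual information per receive antenna is
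\[
I_N=\frac1N\log\det\Big(I_N^{\rm id}+\frac1{\sigma^2}B_N\Big),\qquad B_N=\sum_{k=1}^KH_kU_k\tilde P_kU_k^*H_k^*,
\]
where $I_N^{\rm id}$ is the identity matrix, written $I$ from now on.

\subsection{Large system approximations}
Isometric precoding was analyzed by free probability in \cite{DEB} and by incremental matrix expansions in \cite{PEA}. Couillet, Hoydis and Debbah \cite[Theorem 3]{CHD} found a closed-form deterministic equivalent $\bar I_N$ for \eqref{eq:channel} and proved that $I_N-\bar I_N\to0$ in the mean and almost surely. They keep $K$ and $\sigma^2$ fixed, let all $N_k$ grow in proportion to $N$, bound $\|R_k\|$ and $\|P_k\|$, and require $\limsup c_k<1$. They leave square precoders with unequal powers open. Speicher and Vargas \cite{SV} then derived the equations for the Stieltjes transform from operator-valued free probability, with no restriction on the load.

\subsection{Error estimates}
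When all parameters are fixed, approximations of this type are very accurate. The normalized error is $O(N^{-2})$ for the Gaussian Kronecker channel \cite{HAC}. For smooth functions of polynomials in Haar and deterministic matrices, Parraud proved an error $O(N^{-2}\log^2N)$ \cite{PAR} and later a full expansion \cite{PAR2}. His constants depend on the polynomial, on the matrix norms and on derivatives of the test function, so for the mutual information they grow with the SNR. The rates for $A+UBU^*$ in \cite{BES} concern bounded matrices and the regular part of the spectrum. None of these results says how large the error can be over all channels and all SNRs.

\subsection{Contributions}
We show that, for every instance of \eqref{eq:channel},
\[
-2K\ \le\ N\big(\EE I_N-\bar I_N\big)\ <\ K/2 .
\]
The bound contains no dimension, norm or SNR, not even through a logarithm. We prove a finer upper bound, depending only on the pairs $(N_k,n_k)$, which is the exact supremum of the error when there are enough receive antennas. We also show that the error can be negative and of order $K$. We do not determine the best constant on the lower side, except for two-antenna transmitters.

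The proofs build on several known ideas. Spherical functions turn products of invariant matrices into products of scalar variables; see \cite{KK,KZ}. The formula in Step 2 of Appendix~\ref{app:one} is closely related to the eigenvalue density of Wei and Fyodorov \cite{WF}. The comparison in Step 3 there is an instance of L\"owner's lemma on harmonic measure. The lower bound uses a Schwinger--Dyson identity in the spirit of \cite{PV}, Barvinok's concavity argument \cite{BAR}, and Gurvits' capacity inequality \cite{GUR}. Capacity is also known to describe determinants of matrix-valued semicircular elements \cite{MS}.

Section~\ref{sec:results} states the results. Section~\ref{sec:examples} gives the extremal channels and an application, and Section~\ref{sec:conclusion} lists what remains open. The other proofs are in the appendices.

\medskip\noindent\textbf{Notations}: $A^*$ is the Hermitian transpose, $\|A\|$ the spectral norm and $\|A\|_F$ the Frobenius norm. A standard Gaussian matrix has independent $\mathcal{CN}(0,1)$ entries. $\Gamma_m$ denotes a gamma variable of shape $m$ and unit scale, $\psi$ the digamma function, and $\CC_+$ the open upper half-plane. We write $t_+=\max(t,0)$, $\log_+t=(\log t)_+$ and $\Lambda(t)=t\log t$. For a polynomial $p$ with nonnegative coefficients $p_j$, its capacity is $\Cp_\alpha(p)=\inf_{x>0}p(x)/\prod_kx_k^{\alpha_k}$.

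\section{Main results}\label{sec:results}

\subsection{Fundamental equations}
For $x\in(0,\infty)^K$ and $\theta\in[0,1]^K$, define
\begin{gather}
J(x,\theta)=\log\det\Big(I+\frac1{\sigma^2}\sum_kx_kR_k\Big)+\sum_k\log\det\Big((1-\theta_k)I+\frac{\theta_k}{x_k}\tilde P_k\Big),\label{eq:J}\\
\bar I_N=\frac1N\inf_x\max_\theta J(x,\theta).\label{eq:Ibar}
\end{gather}
The first theorem identifies \eqref{eq:Ibar} with the deterministic equivalent of \cite{CHD} and shows that the same formula applies at full load.

\begin{theorem}[Fundamental equations]\label{th:fund}
The system
\begin{equation}\label{eq:fund}
\bar a_k=\frac1N\tr P_k\big(a_kP_k+[\bar c_k-a_k\bar a_k]I\big)^{-1},\qquad
a_k=\frac1N\tr R_k\Big(\sum_l\bar a_lR_l+\sigma^2I\Big)^{-1}
\end{equation}
has a solution with $a_k,\bar a_k>0$ and $a_k\bar a_k<\bar c_k$ for all $k$. For every such solution, $x_k=\bar a_k$ and $\theta_k=a_k\bar a_k/\bar c_k$ form a saddle point of $J$, and
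\begin{align}
\bar I_N={}&\frac1N\log\det\Big(I+\frac1{\sigma^2}\sum_k\bar a_kR_k\Big)\nonumber\\
&+\sum_k\Big[\frac1N\log\det\big([\bar c_k-a_k\bar a_k]I+a_kP_k\big)+(1-c_k)\bar c_k\log(\bar c_k-a_k\bar a_k)-\bar c_k\log\bar c_k\Big].\label{eq:closed}
\end{align}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:fund}.\end{IEEEproof}

\subsection{System performance}
Let $\delta(t)=t(\psi(t+1)-\log t)$ for $t>0$ and $\delta(0)=0$. This function increases to $1/2$ (Lemma~\ref{le:gauss}). Define
\begin{equation}\label{eq:D}
D(d,m)=\delta(m)+\delta(d-m)-\delta(d),\qquad \kappa_k=\max_{m\in\{0,\dots,n_k\}}D(N_k,m).
\end{equation}
Then $0\le\kappa_k<1/2$. For example, $D(2,1)=2\log2-1\approx0.386$ and $D(4,2)=4\log 2-\frac73\approx0.439$, while $D(2m,m)\to1/2$. The unnormalized error is
\[
\Delta=N\big(\EE I_N-\bar I_N\big).
\]

\begin{theorem}[Mutual information]\label{th:main}
For all $K$, $N$, $N_k$, $n_k\le N_k$, $H_k$, $P_k$ and $\sigma^2>0$,
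\begin{equation}\label{eq:main}
-2K\ \le\ \Delta\ \le\ \sum_{k=1}^K\kappa_k\ <\ \frac K2 .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

\begin{theorem}[Optimality]\label{th:opt}
Let the supremum and infimum below be taken over the channels, the powers and $\sigma^2$.
\begin{itemize}
\item[(a)] For any $K$, $N_k$, $n_k$ and any $N\ge\sum_kn_k$, we have $\sup\Delta=\sum_k\kappa_k$. In particular, the constant $1/2$ in \eqref{eq:main} is optimal for every $K$.
\item[(b)] If $N_k=2$ for all $k$, then $\Delta\ge-(1-\log2)K$.
\item[(c)] If $N=K\ge2$, $N_k=2$ and $n_k=1$, then $\inf\Delta\le-(1-\log2)K+\pi\sqrt{K/12}$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}Parts (a) and (c) are proved in Section~\ref{sec:examples}, and part (b) in Appendix~\ref{app:rest}.\end{IEEEproof}

\begin{corollary}\label{cor:limit}
Along any sequence of systems with $K=o(N)$, we have $\EE I_N-\bar I_N\to0$. If $K$ and $\sigma^2$ are fixed, the $\bar c_k$ stay in a compact subset of $(0,\infty)$, and $\|R_k\|$ and $\|P_k\|$ are bounded, then also $I_N-\bar I_N\to0$ almost surely. The loads $c_k\le1$ are arbitrary.
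\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:rest}.\end{IEEEproof}

\begin{remark}
If the $H_k$ are random and independent of the precoders, \eqref{eq:main} holds conditionally on them, whatever the fading law. It also holds for each subset of the transmitters, and so controls every sum-rate constraint of the channel.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Decoupled links}
We prove Theorem~\ref{th:opt}(a). Let the $H_k$ occupy disjoint sets of receive antennas. Both $NI_N$ and $J$ then split into sums over $k$, so it suffices to treat one transmitter. Write $d=N_k$ and let $m\ge1$ attain the maximum in \eqref{eq:D}. Take $H_k=[I_m\ 0]$ and give unit power to $m$ streams.

Let $U_{[m]}$ be the leading $m\times m$ block of $U_k$. By Lemma~\ref{le:gauss},
\[
N\EE I_N+m\log\sigma^2\ \ge\ \EE\log|\det U_{[m]}|^2=\Lambda(m)+\Lambda(d-m)-\Lambda(d)+D(d,m).
\]
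On the other hand, the choice $x=\sigma$ in \eqref{eq:Ibar} gives
\[
N\bar I_N+m\log\sigma^2\le m\log(1+\sigma)+\max_\theta\big[(d-m)\log(1-\theta)+m\log(\sigma(1-\theta)+\theta)\big].
\]
As $\sigma\to0$, the right side tends to $\Lambda(m)+\Lambda(d-m)-\Lambda(d)$. Hence $\liminf\Delta\ge D(d,m)$, which matches Theorem~\ref{th:main}.

\subsection{A cyclic channel}
We prove Theorem~\ref{th:opt}(c) with the cycle that is also extremal for polynomials of degree two in \cite{GUR}. Let $H_k=[e_k\ e_{k+1}]$, with indices modulo $K$, and let $P_k=1$.

Write $W_k=(u_k,v_k)^{\sf T}$. Then $\det B_N=|\prod_ku_k\pm\prod_kv_k|^2$. The phases of $u_k$ and $v_k$ are independent and uniform, and $|u_k|^2=1-|v_k|^2$ is uniform on $[0,1]$. Thus $\EE\log|u_k|^2=-1$, and $\log|u_k/v_k|^2$ has mean zero and variance $\pi^2/3$. Jensen's formula gives
\[
\lim_{\sigma\to0}\big(N\EE I_N+K\log\sigma^2\big)=\EE\max\Big(\sum_k\log|u_k|^2,\sum_k\log|v_k|^2\Big)\le-K+\pi\sqrt{K/12}.
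\]
For $\theta_k=1/2$ and every $x$, the inequality $x_k+x_{k-1}\ge2\sqrt{x_kx_{k-1}}$ yields
\[
J(x,\theta)+K\log\sigma^2\ge\sum_k\log\frac{x_k+x_{k-1}}{4x_k}\ge-K\log2 .
\]
Subtracting proves the claim. In particular, for $K\ge9$ the deterministic equivalent can overestimate the ergodic rate.

\subsection{Stream control}
Suppose the stream numbers and powers are chosen, from any admissible set, so as to maximize $\bar I_N$. By \eqref{eq:main}, this choice is within $5K/2$ nats of the best total ergodic rate in that set.

In the two-pair interference channel of \cite{CHD}, with deterministic channels, each rate is a log-determinant with $K=2$ minus one with $K=1$. The error in the total sum-rate therefore lies in $[-9,6]$. Optimizing the deterministic equivalent loses at most $15$ nats, or $15/N$ per receive antenna, at any size and SNR.

\section{Conclusions}\label{sec:conclusion}
The deterministic equivalent for Haar-precoded channels is accurate to a constant number of nats per transmitter, with no assumption on the system. We have found the largest amount by which it can underestimate the ergodic rate. The largest overestimate is determined only up to a constant factor: the best $c$ such that $\Delta\ge-cK$ always holds satisfies $1-\log2\le c\le2$. We do not know whether $c=1-\log2$, or even whether $|\Delta|\le K/2$. Uniform bounds for the linear MMSE receiver are not addressed here.

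\appendices

\section{Averaging over one precoder}\label{app:one}

\begin{proposition}\label{pr:one}
Let $A,P$ be nonnegative definite $d\times d$ matrices with $\operatorname{rank}P\le n$, and let $U$ be Haar. Let $Q=G_1G_2^{-1}$, with $G_1,G_2$ independent standard Gaussian $d\times d$ matrices. Put $\phi=\EE\log\det(I+AUPU^*)$. For all $x,y>0$,
\begin{align}
\phi&\le\log\det(I+xA)+\max_{\theta\in[0,1]}\log\det\big((1-\theta)I+\theta P/x\big)+\max_{0\le m\le n}D(d,m),\label{eq:up}\\
\phi&\ge\EE\log\det(I+yAQPQ^*)-d\log(1+y).\label{eq:low}
\end{align}
\end{proposition}

\subsection{Sketch of the proof}
We write $\phi$ as a sum of terms $\EE\log_+$ of products of independent scalars. Subadditivity of $\log_+$ then gives \eqref{eq:low} and separates $A$ from $P$ in \eqref{eq:up}. The term that depends on $P$ exceeds the maximum in \eqref{eq:up} by at most an average of harmonic measures. This average is largest when $P$ has two distinct eigenvalues.

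\subsection{Complete proof}
By adding $\varepsilon I$ and letting $\varepsilon\to0$, we may assume that $A$ and $P$ are positive definite and that at most $n$ eigenvalues of $P$ exceed $x$. We use the variables $z_i(C)$ and $\zeta_i(A)$ defined before Lemma~\ref{le:GN}.

\medskip\noindent{\bf Step 1: A scalar representation}

Suppose first that $A$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d$. Let $\pi_j=\prod_{l\ne j}(\lambda_j-\lambda_l)$, and let $e_i^{(j)}$ be the $i$th elementary symmetric function of $(\lambda_l)_{l\ne j}$. Apply Lemma~\ref{le:GN} with one nonzero exponent and invert the Vandermonde matrix by Lagrange interpolation. This gives
\begin{equation}\label{eq:mom}
\EE\zeta_i(A)^t=\prod_{l\ne i}\frac{l-i}{t+l-i}\sum_jb_{ij}\lambda_j^t,\qquad
b_{ij}=\frac{(-1)^{i-1}\lambda_j^{d-i}e^{(j)}_{i-1}}{\pi_j},\qquad\sum_ib_{ij}=1 .
\end{equation}
Let $Y_i=\Gamma_{d+1-i}/\Gamma_i'$ and $Y=\Gamma_1/\Gamma_1'$, where all gamma variables are independent of each other and of the matrices. For imaginary $t$,
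\[
\EE Y_i^t=\frac{\Gamma(d+1-i+t)\Gamma(i-t)}{\Gamma(d+1-i)\Gamma(i)}=\EE Y^t\prod_{l\ne i}\frac{t+l-i}{l-i}.
\]
Hence $\sum_i\EE(\zeta_i(A)Y_i)^t=\sum_j\EE(\lambda_jY)^t$. So the laws of the $\zeta_i(A)Y_i$ and the laws of the $\lambda_jY$ have the same sum. Since $\PP(Y>s)=1/(1+s)$, we have $\EE\log_+(\lambda Y)=\log(1+\lambda)$. Therefore
\begin{equation}\label{eq:rep}
\log\det(I+A)=\sum_i\EE\log_+\big(\zeta_i(A)Y_i\big),
\end{equation}
and by continuity this holds for all positive definite $A$.

Call a random invertible matrix $C$ right invariant if $CU$ has the law of $C$ for each unitary $U$. For such $C$, conditioning in \eqref{eq:rep} gives
\[
\EE\log\det(I+C^*C)=\sum_i\EE\log_+(z_i(C)Y_i).
\]
Let $C_1$ be right invariant and independent of $C_2$, and let $C_2=OT$ be a QR decomposition. Then $z_i(C_1C_2)=z_i(C_1O)z_i(C_2)$, and $C_1O$ is a copy of $C_1$ independent of $C_2$. Thus the $z_i$ of a product of independent right invariant matrices multiply as independent variables. Taking $C=(A^{1/2}U)(P^{1/2}U')$, with $U'$ an independent Haar matrix, we get
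\begin{equation}\label{eq:phi}
\phi=\sum_i\EE\log_+\big(\zeta_i(A)\zeta_i(P)Y_i\big),
\end{equation}
with independent factors.

Next take $C=\sqrt y\,(A^{1/2}U)G_1G_2^{-1}(P^{1/2}U')$. By Lemma~\ref{le:gauss}, $z_i(G_1)z_i(G_2^{-1})$ is a copy $Y_i'$ of $Y_i$. Using $\log_+(st)\le\log_+s+\log_+t$, and \eqref{eq:rep} for the matrix $yI$, we obtain
\[
\EE\log\det(I+yAQPQ^*)=\sum_i\EE\log_+\big(\zeta_i(A)\zeta_i(P)Y_i\cdot yY_i'\big)\le\phi+d\log(1+y).
\]
This is \eqref{eq:low}. The same subadditivity in \eqref{eq:phi} gives
\begin{equation}\label{eq:split}
\phi\le\log\det(I+xA)+\sum_i\EE\log_+\zeta_i(P/x).
\end{equation}

\medskip\noindent{\bf Step 2: The last term of \eqref{eq:split}}

Now let $\lambda_j$ be the eigenvalues of $P/x$, and write $\zeta_i=\zeta_i(P/x)$ and $v_j=\lambda_j-1$. Let $\xi_j$ be independent exponential variables of mean one. We claim that
\begin{equation}\label{eq:int}
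\sum_i\EE\log_+\zeta_i=\int_0^1\EE(X_\theta)_+\dd\theta,\qquad X_\theta=\sum_j\frac{v_j\xi_j}{1+\theta v_j}.
\end{equation}
By continuity we may take the $\lambda_j$ distinct and different from $1$. For $t>d$,
\[
\int_0^\lambda s^{t-i}(\lambda-s)^{d-1}\dd s=\frac{(d-1)!\,\lambda^{t+d-i}}{\prod_{l=1}^d(t+l-i)} .
\]
Comparing this with \eqref{eq:mom}, and using uniqueness of Mellin transforms, we find that for almost all $s>0$
\[
\PP(\zeta_i>s)=\binom{d-1}{i-1}^{-1}s^{1-i}\sum_{j:\lambda_j>s}\frac{(\lambda_j-s)^{d-1}e^{(j)}_{i-1}}{\pi_j}.
\]
The prefactor equals $d\cdot s\int_0^\infty\eta^{i-1}(1+s\eta)^{-d-1}\dd\eta$. Sum over $i$ and integrate against $\mathrm ds/s$ on $(1,\infty)$:
\[
\sum_i\EE\log_+\zeta_i=\sum_{j:\lambda_j>1}\int_0^\infty\frac{\prod_{l\ne j}(1+\eta\lambda_l)}{\pi_j}\int_1^{\lambda_j}\frac{d\cdot(\lambda_j-s)^{d-1}}{(1+s\eta)^{d+1}}\dd s\dd\eta .
\]
The inner integral is $v_j^d(1+\eta)^{-d}(1+\eta\lambda_j)^{-1}$. Substitute $\eta=\theta/(1-\theta)$ and put $\mu_j=v_j/(1+\theta v_j)$. The right side becomes
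\[
\int_0^1\sum_{j:\mu_j>0}\mu_j\prod_{l\ne j}\frac{\mu_j}{\mu_j-\mu_l}\dd\theta .
\]
The partial fraction expansion of the characteristic function of $\sum_j\mu_j\xi_j$ shows that this integrand is $\EE(X_\theta)_+$. This proves \eqref{eq:int}.

Put $V(\theta)=\sum_j\log(1+\theta v_j)$. This function is concave on the interval $\mathcal O\supset[0,1]$ where all $1+\theta v_j>0$. It satisfies $V(0)=0$ and $V'(\theta)=\EE X_\theta$, so $\int_0^1(\EE X_\theta)_+\dd\theta=\max_{[0,1]}V$. This is the maximum over $\theta$ in \eqref{eq:up}. Since $\EE(X_\theta)_+\ge(\EE X_\theta)_+$, it remains to prove
\begin{equation}\label{eq:goal}
\mathcal D(v):=\int_{\mathcal O}\big[\EE(X_\theta)_+-(\EE X_\theta)_+\big]\dd\theta\le D(d,m),
\end{equation}
where $m\le n$ is the number of positive $v_j$. We may assume that the $v_j$ take both signs, for otherwise $\mathcal D(v)=0$ and \eqref{eq:up} already follows.

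\medskip\noindent{\bf Step 3: Comparison of harmonic measures}

The function $V$ has a unique maximizer $\theta_0\in\mathcal O$. Replacing $v_j$ by $v_j/(1+\theta_0v_j)$ translates $\theta$, and changes neither $\mathcal D$ nor $m$. So assume $\sum_jv_j=0$, whence $V\le0$ on $\mathcal O$.

The integrand in \eqref{eq:goal} is now $\EE(X_\theta)_+$ for $\theta>0$ and $\EE(-X_\theta)_+$ for $\theta<0$. For fixed $\xi$, $X_\theta$ is the derivative of the concave function $\sum_j\xi_j\log(1+\theta v_j)$. Hence
\begin{equation}\label{eq:max}
\mathcal D(v)=\EE\max_{\theta\in\mathcal O}\sum_j\xi_j\log(1+\theta v_j).
\end{equation}

We derive a second expression. The law of $X_\theta$ is that of $X=X_0$ weighted by $e^{V(\theta)-\theta X}$. For $u>0$, let $\alpha_u<0<\beta_u$ be the points of $\mathcal O$ where $V=-u$. Write $e^{V(\theta)}=\int_0^\infty e^{-u}1\{\alpha_u<\theta<\beta_u\}\dd u$ and integrate over $\theta$. We get
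\[
\mathcal D(v)=\int_0^\infty e^{-u}M(u)\dd u,\qquad M(u)=1-\EE\big[e^{-\beta_uX}1_{X>0}+e^{-\alpha_uX}1_{X<0}\big].
\]
Extend $V$ to $\CC_+$ by principal logarithms. On the imaginary axis $\EE e^{-zX}=e^{-V(z)}$. Fourier inversion and conjugation symmetry give
\begin{equation}\label{eq:contour}
M(u)=1+\frac1\pi\im\int_0^{\mathrm i\infty}e^{-V(z)}\Big(\frac1{z-\beta_u}-\frac1{z-\alpha_u}\Big)\dd z .
\end{equation}

We have $\im V'<0$ on $\CC_+$. So along each horizontal line, $\im V$ decreases strictly from a positive to a negative limit and has exactly one zero. These zeros form a smooth curve going to infinity. It starts at $0$, because $V'$ changes sign there. On this curve $V$ is real, and it is strictly monotone since $V'\ne0$. Thus we can parametrize the curve as $\gamma(w)$, $w>0$, with $V(\gamma(w))=w$.

The integrand of \eqref{eq:contour} is rational, has only nonzero real poles, and is $O(|z|^{-2})$. We may therefore move the path to $\gamma$. Let
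\[
\omega_u(z)=\frac1\pi\arg\frac{z-\beta_u}{z-\alpha_u}
\]
be the harmonic measure of $(\alpha_u,\beta_u)$ in $\CC_+$. Since $\omega_u(\gamma(0^+))=1$, integration by parts gives
\begin{equation}\label{eq:harm}
\mathcal D(v)=\int_0^\infty\!\!\int_0^\infty e^{-u-w}\,\omega_u(\gamma(w))\dd w\dd u .
\end{equation}

Every $z\in\CC_+$ at which $V$ is real lies on $\gamma$, and there $V>0$. Consequently $V$ maps $\CC_+$ into the slit strip
\[
\mathcal S=\{-\pi(d-m)<\im z<\pi m\}\setminus(-\infty,0].
\]
Let $\Xi_u$ be the harmonic measure in $\mathcal S$ of the two sides of $(-u,0]$. Then $\Xi_u\circ V$ is bounded, nonnegative and harmonic on $\CC_+$, and it tends to $1$ on $(\alpha_u,\beta_u)$. By the maximum principle $\omega_u\le\Xi_u\circ V$, so
\begin{equation}\label{eq:lowner}
\omega_u(\gamma(w))\le\Xi_u(w).
\end{equation}

Now let $v^\circ$ have $m$ entries $1/m$ and $d-m$ entries $-1/(d-m)$. The corresponding function
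\[
V^\circ(z)=m\log\Big(1+\frac zm\Big)+(d-m)\log\Big(1-\frac z{d-m}\Big)
\]
is the Schwarz--Christoffel map of $\CC_+$ onto $\mathcal S$. For it, \eqref{eq:lowner} is an equality. Hence \eqref{eq:harm} gives $\mathcal D(v)\le\mathcal D(v^\circ)$.

Finally, the maximum in \eqref{eq:max} for $v^\circ$ equals
\[
\Lambda(\Gamma_m)+\Lambda(\Gamma'_{d-m})-\Lambda(\Gamma_m+\Gamma'_{d-m})+\Gamma_m\log\frac dm+\Gamma'_{d-m}\log\frac d{d-m}.
\]
Since $\EE\Lambda(\Gamma_m)=m\psi(m+1)=\Lambda(m)+\delta(m)$, its mean is $D(d,m)$. This proves \eqref{eq:goal} and the proposition.

\section{A lower bound for Gaussian determinants}\label{app:gauss}

For a positive definite matrix $\Sigma$ partitioned into $K\times K$ blocks, let $p_\Sigma(x)=\det(I+\Sigma\diag(x_1I,\dots,x_KI))$. Put $\Phi(n)=\sum_{i=1}^n\psi(i)$ and $\mathbf N=(N_1,\dots,N_K)$.

\begin{proposition}\label{pr:gauss}
Let $\Sigma$ be positive definite, with diagonal blocks of sizes $2N_k$. Let $G=\diag(G_1,\dots,G_K)$, where the $G_k$ are independent standard Gaussian $2N_k\times N_k$ matrices. Then
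\[
\EE\log\det(G^*\Sigma G)\ge\log\Cp_{\mathbf N}(p_\Sigma)+\sum_k\Phi(N_k)-2K .
\]
\end{proposition}

\subsection{Sketch of the proof}
Classical coefficient bounds would lose about $\frac12\log N_k$ for each block. We use them only for the last two columns of each $G_k$. The other columns are brought in by giving their span a weight that increases to infinity. Rotation invariance yields a quadratic equation for the rate at which the capacity changes. Its error terms, summed over the blocks, are at most $K/4$.

\subsection{Complete proof}
\noindent{\bf Step 1: Second variation of the capacity}

For positive definite $\Omega=\diag(\Omega_1,\dots,\Omega_K)$, put $\mathcal C(\Omega)=\log\Cp_{\mathbf N}(p_{\Omega^{1/2}\Sigma\Omega^{1/2}})$. This polynomial contains every monomial of degrees at most $2N_k$ with a positive coefficient, so the infimum is attained at some $x$. Identify $x$ with $\diag(x_kI)$ and set
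\[
M=x^{1/2}\Omega^{1/2}\Sigma\Omega^{1/2}x^{1/2},\qquad \Pi=M(I+M)^{-1}.
\]
The eigenvalues of $\Pi$ lie in $(0,1)$, and stationarity in $x$ means $\tr\Pi_{ll}=N_l$.

For $1\le l\le K$ define the nonnegative definite matrices
\[
L_{l0}=(\Pi-\Pi^2)_{ll},\qquad L_{lk}=\Pi_{lk}\Pi_{kl}\quad(1\le k\le K,\ k\ne l),
\]
and let $w_{lk}=\tr L_{lk}$. Sums over $k$ in this step run over $\{0,\dots,K\}\setminus\{l\}$. Note that $\sum_kL_{lk}=\Pi_{ll}-\Pi_{ll}^2$. For $t\in\RR^K$, with $t_0=0$, put
\[
\mathcal E(t)=\sum_{0\le k<l\le K}w_{lk}(t_l-t_k)^2,\qquad Z_l(t)=\sum_k(t_l-t_k)L_{lk}.
\]

Replace each $x_k$ by $x_ke^{t_k}$, and one block $\Omega_l$ by $\Omega_l^{1/2}(I+X)\Omega_l^{1/2}$ with $X$ Hermitian. With $T=\diag(t_kI)$, the logarithm of the quantity being minimized changes by
\begin{align*}
&\log\det\big(I+\Pi(e^T(I+X)-I)\big)-\mathbf N\cdot t\\
&\qquad=\tr\Pi_{ll}X-\tfrac12\tr(\Pi_{ll}X)^2+\tr Z_l(t)X+\tfrac12\mathcal E(t)+O\big((\|X\|+|t|)^3\big).
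\end{align*}
The form $\mathcal E$ is positive definite because all $w_{l0}>0$. So the minimizer is unique and $\mathcal C$ is smooth. Let $t^1,\dots,t^K$ be an orthonormal basis for $\mathcal E$. Minimizing over $t$, we see that $\mathcal C$ changes by
\begin{equation}\label{eq:second}
\tr\Pi_{ll}X-\tfrac12\tr(\Pi_{ll}X)^2-\tfrac12\sum_{\alpha=1}^K\big(\tr Z_l(t^\alpha)X\big)^2+O(\|X\|^3).
\end{equation}

Split each block as $\mathcal V_l\oplus\mathcal V_l^\perp$ for some subspace $\mathcal V_l$, and label the two parts $-$ and $+$. Define
\[
h_l=\sum_\alpha\|Z_l(t^\alpha)_{+-}\|_F^2,\qquad m_l=\tr(I-\Pi_{ll})_{--}.
\]
We claim that
\begin{equation}\label{eq:h}
\sum_lh_l\le K/4,\qquad h_l\le m_l .
\end{equation}

For the first bound, write $Z_l(t)$ as the block row $[L_{lk}^{1/2}]_k$ times the block column $[(t_l-t_k)L_{lk}^{1/2}]_k$. Since $\|\Pi_{ll}-\Pi_{ll}^2\|\le1/4$, this gives
\[
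\|Z_l(t)\|_F^2\le\tfrac14\sum_kw_{lk}(t_l-t_k)^2,\qquad\text{so}\qquad\sum_l\|Z_l(t)\|_F^2\le\tfrac12\mathcal E(t).
\]
As $Z_l(t)$ is Hermitian, its $+-$ block carries at most half of its squared norm. Summing over $\alpha$ proves the first bound.

For the second, the vectors $(\sqrt{w_{lk}}(t^\alpha_l-t^\alpha_k))_{k<l}$, indexed by all pairs, are orthonormal. Bessel's inequality, applied to each matrix entry, gives the first inequality in
\[
h_l\le\sum_{k:w_{lk}>0}\frac{\|(L_{lk})_{+-}\|_F^2}{w_{lk}}\le\sum_k\tr(L_{lk})_{--}=\tr(\Pi_{ll}-\Pi_{ll}^2)_{--}\le m_l .
\]
The second uses $\|L_{+-}\|_F^2\le\tr L_{++}\tr L_{--}$ for nonnegative definite $L$.

\medskip\noindent{\bf Step 2: Interpolation}

Let $j_k=\min(N_k,2)$, and let $\mathcal V_k$ be the span of the first $N_k-j_k$ columns of $G_k$. Call block $k$ active if $N_k\ge3$; otherwise $\mathcal V_k=0$. For $q_k\in(0,1]$, let $\Omega_k$ equal $1/q_k$ on $\mathcal V_k$ and $1$ on $\mathcal V_k^\perp$. Define
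\[
\Psi(q)=\EE\,\mathcal C(\Omega)+\sum_k(N_k-j_k)\log q_k .
\]
Then $\Psi(1,\dots,1)=\log\Cp_{\mathbf N}(p_\Sigma)$. By \eqref{eq:second}, $q_l\,\partial\Psi/\partial q_l=\EE m_l$.

Fix an active block $l$, write $n=N_l$, and drop the index $l$. We have $\dim\mathcal V=n-2$ and $\dim\mathcal V^\perp=n+2$, and
\[
\tr\Pi_{--}=n-2-m,\qquad\tr\Pi_{++}=m+2.
\]
Given $\mathcal V$, let $B$ be a standard Gaussian map from $\mathcal V$ to $\mathcal V^\perp$, extended by zero. The subspace $e^{\varepsilon(B-B^*)}\mathcal V$ is again uniformly distributed and independent of the other blocks. So this rotation leaves $\EE\,\mathcal C$ unchanged. It corresponds to
\[
X=(q^{-1}-1)\big[\varepsilon\sqrt q\,(B+B^*)+\varepsilon^2(BB^*-qB^*B)\big]+O(\varepsilon^3).
\]
Expansion under the expectation is justified because $\mathcal C$ is smooth, the subspaces range over a compact set, and $B$ has all moments. Averaging over $B$ gives
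\begin{gather*}
\EE_BBB^*=(n-2)I_+,\qquad\EE_BB^*B=(n+2)I_-,\\
\EE_B\tr(\Pi(B+B^*))^2=2\tr\Pi_{++}\tr\Pi_{--},\qquad\EE_B(\tr Z(B+B^*))^2=2\|Z_{+-}\|_F^2 .
\end{gather*}
The mean of the $\varepsilon^2$ coefficient in \eqref{eq:second} must vanish. For $q<1$ this says
\[
\EE\Big[(n-2)(m+2)-q(n+2)(n-2-m)-(1-q)\big((m+2)(n-2-m)+h\big)\Big]=0,
\]
that is,
\begin{equation}\label{eq:SD}
\EE\big[m(m+2)-q(n-2-m)(n-m)\big]=(1-q)\EE h .
\end{equation}

We follow the path $q_l=r/(r+N_l(N_l-2))$, $0<r<\infty$, in all active blocks at once. Then \eqref{eq:SD} becomes
\[
\EE[m^2+\beta m]=r+\EE h,\qquad\beta=\frac{2+q(2n-2)}{1-q}\ge2 .
\]
Since $h\le m$, this implies $\EE h\le\EE m\le r$. Together with \eqref{eq:h}, we get $\sum_{\rm active}\EE h_l\le K\min(r,1/4)$.

Let $\mu$ be the positive root of $\mu^2+\beta\mu=r$. By convexity, $(2\mu+\beta)(\EE m-\mu)\le\EE h$. Moreover $2\mu+\beta=\sqrt{\beta^2+4r}\ge2\sqrt{1+r}$, and $\mathrm d\log q=(1-q)\dd r/r$. Therefore
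\begin{equation}\label{eq:loss}
\sum_{\rm active}\int(\EE m_l-\mu_l)\dd\log q_l\le K\int_0^\infty\frac{\min(r,1/4)}{2r\sqrt{1+r}}\dd r=K\Big(\frac{\sqrt5}2-1+\frac{\log(2+\sqrt5)}4\Big)<0.48K .
\end{equation}

The root satisfies $q=\mu(\mu+2)/((n-2-\mu)(n-\mu))$, and it increases from $0$ to $(n-2)/2$ along the path. Integration by parts gives
\[
\int\mu\dd\log q=-\int_0^{(n-2)/2}\log q\dd\mu=\Lambda(2n)-\Lambda(n)-\Lambda(n+2)+\Lambda(2)=:\ell(n).
\]
Writing $\Psi_0$ for the limit of $\Psi$ as $r\to0$, we conclude that
\begin{equation}\label{eq:Psi}
\Psi_0\ge\log\Cp_{\mathbf N}(p_\Sigma)-\sum_{\rm active}\ell(N_k)-0.48K .
\end{equation}

\medskip\noindent{\bf Step 3: The remaining columns}

Let $\Sigma_-$ be the compression of $\Sigma$ to $\bigoplus_k\mathcal V_k$, and let $\Sigma'$ be its Schur complement, acting on $\bigoplus_k\mathcal V_k^\perp$. Expand in principal minors, in a basis adapted to these subspaces. As $r\downarrow0$,
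\[
p_{\Omega^{1/2}\Sigma\Omega^{1/2}}(x)\prod_kq_k^{N_k-j_k}\ \downarrow\ \det\Sigma_-\ p_{\Sigma'}(x)\prod_kx_k^{N_k-j_k}.
\]
Decreasing limits commute with the infimum over $x$. By monotone convergence,
\begin{equation}\label{eq:Psi0}
\Psi_0=\EE\big[\log\det\Sigma_-+\log\Cp_j(p_{\Sigma'})\big].
\end{equation}

Let $G_k'$ consist of the last $j_k$ columns of $G_k$, projected on $\mathcal V_k^\perp$. Given the earlier columns, the $G_k'$ are independent standard Gaussian matrices. With $G'=\diag(G_k')$, block triangular factorization and Lemma~\ref{le:gauss} give
\begin{equation}\label{eq:fact}
\EE\log\det(G^*\Sigma G)=\sum_{\rm active}\big[\Phi(2N_k)-\Phi(N_k+2)\big]+\EE\log\det\Sigma_-+\EE\log\det(G'^*\Sigma'G').
\end{equation}

Condition on the earlier columns. For $0\le l\le K$, let $F_l$ be the sum of $\det(O^*\Sigma'O)$ over all matrices
\[
O=\diag(G_1',\dots,G_l',E_{l+1},\dots,E_K),
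\]
where $E_k$ selects $j_k$ vectors from a fixed orthonormal basis of $\mathcal V_k^\perp$. Thus $F_0$ is the coefficient $(p_{\Sigma'})_j$, and $F_K=\det(G'^*\Sigma'G')$.

As a function of $G_l'$, each term of $F_l$ is a positive multiple of $\det(G_l'^*AG_l')$, where $A$ is a positive definite Schur complement. Apply the Cauchy--Binet formula in an eigenbasis of each $A$. This writes $F_l$ as a nonnegative combination of variables $|\det(O_\nu^*G_l')|^2$, with isometries $O_\nu$ and total weight $F_{l-1}$. The logarithm of each such variable has mean $\Phi(j_l)$. By concavity of the logarithm, $\EE_{G_l'}\log F_l\ge\log F_{l-1}+\Phi(j_l)$.

Now use Lemma~\ref{le:cap}(a), noting that $\log(j!e^j/j^j)\le2-\log2$ for $j\in\{1,2\}$:
\begin{equation}\label{eq:last}
\EE_{G'}\log\det(G'^*\Sigma'G')\ge\log\Cp_j(p_{\Sigma'})+\sum_k\Phi(j_k)-(2-\log2)K .
\end{equation}

Combine \eqref{eq:Psi}--\eqref{eq:last}. For an inactive block, $\Phi(j_k)=\Phi(N_k)$. For an active block with $n=N_k$, Lemma~\ref{le:gauss} gives
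\begin{align*}
\Phi(2n)-\Phi(n+2)+\Phi(2)-\ell(n)-\Phi(n)&=\delta(2n)-\delta(n+2)+\delta(2)-\delta(n)\\
&\ge\delta(2)-\tfrac12>-0.05 .
\end{align*}
The total loss is less than $(0.48+1.31+0.05)K<2K$, which proves the proposition.

\section{Proof of Theorem~\ref{th:fund}}\label{app:fund}

The function $J$ is concave in $\theta$. It is convex in $(\log x_k)_k$, because each determinant is a polynomial in the $x_k$ or the $1/x_k$ with nonnegative coefficients. Put
\[
u_k=x_k\tr R_k\Big(\sigma^2I+\sum_lx_lR_l\Big)^{-1},\qquad
\tau_k=\tr\frac{\tilde P_k}{x_k}\Big((1-\theta_k)I+\frac{\theta_k}{x_k}\tilde P_k\Big)^{-1}.
\]
Then $x_k\,\partial J/\partial x_k=u_k-\theta_k\tau_k$ and $(1-\theta_k)\,\partial J/\partial\theta_k=\tau_k-N_k$.

Under the substitution in the theorem, \eqref{eq:fund} reads $\tau_k=N_k$ and $u_k=N_k\theta_k$. So the admissible solutions are exactly the critical points of $J$ with $\theta\in(0,1)^K$. These are saddle points. Substituting them in \eqref{eq:J} gives \eqref{eq:closed}.

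For existence, note that $\max_\theta J$ tends to infinity when some $x_k$ tends to $0$ or to $\infty$, since $P_k\ne0$ and $R_k\ne0$. Thus the infimum in \eqref{eq:Ibar} is attained. Sion's minimax theorem, applied to $e^J$, then provides a saddle point with $\theta\in[0,1]^K$ and finite value. At this point $u_k=\theta_k\tau_k$. Now $0<u_k<N_k$, because $1\le\operatorname{rank}R_k\le N_k$. But $\theta_k\tau_k$ equals $0$ if $\theta_k=0$ and $N_k$ if $\theta_k=1$. Hence $\theta\in(0,1)^K$.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Suppose that all terms of $B_N$ other than the $k$th are fixed, and let $S$ be $\sigma^2I$ plus their sum. For nonnegative definite $X$,
\[
\log\det(S+H_kXH_k^*)=\log\det S+\log\det(I+AX),\qquad A=H_k^*S^{-1}H_k .
\]
So Proposition~\ref{pr:one} can be applied to one transmitter after another.

\subsection{Upper bound}
Fix $x$. By \eqref{eq:up}, we may replace $U_k\tilde P_kU_k^*$ by $x_kI$, at the price of adding $\kappa_k$ and the maximum over $\theta_k$ of the $k$th summand in \eqref{eq:J}. After $K$ steps,
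\[
N\EE I_N\le\max_\theta J(x,\theta)+\sum_k\kappa_k .
\]
Taking the infimum over $x$ gives the upper bound.

\subsection{Lower bound}
By Theorem~\ref{th:fund}, it suffices to show that for every $\theta\in(0,1)^K$,
\begin{equation}\label{eq:lowgoal}
N\EE I_N\ge\inf_xJ(x,\theta)-2K .
\end{equation}
Let $H=[H_1\ \cdots\ H_K]$. Appending the rows $\varepsilon I$ to $H$ and adding $\varepsilon I$ to each $\tilde P_k$ increases $J$. It changes the expected log-determinant by $o(1)$ as $\varepsilon\to0$. We may thus assume that $\Sigma_0=\sigma^{-2}H^*H$ and all $\tilde P_k$ are positive definite.

Put $y_k=\theta_k/(1-\theta_k)$ and $T=\diag(y_k\tilde P_k)$. Let $G^{(1)},G^{(2)}$ be block diagonal, with independent standard Gaussian $N_k\times N_k$ blocks, and let $Q=G^{(1)}(G^{(2)})^{-1}$. Applying \eqref{eq:low} $K$ times gives
\[
N\EE I_N\ge\EE\log\det(I+\Sigma_0QTQ^*)-\sum_kN_k\log(1+y_k).
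\]
Moreover,
\[
\det(I+\Sigma_0QTQ^*)=\frac{\det T}{|\det G^{(2)}|^2}\det\big(G^{(1)*}\Sigma_0G^{(1)}+G^{(2)*}T^{-1}G^{(2)}\big).
\]
Group the coordinates of $\Sigma=\Sigma_0\oplus T^{-1}$ by transmitter. The last determinant is then $\det(G^*\Sigma G)$, as in Proposition~\ref{pr:gauss}. Since $\EE\log|\det G^{(2)}|^2=\sum_k\Phi(N_k)$, that proposition gives
\[
N\EE I_N\ge\log\det T+\log\Cp_{\mathbf N}(p_\Sigma)-\sum_kN_k\log(1+y_k)-2K .
\]
Finally,
\[
\frac{\det T\ p_\Sigma(x)}{\prod_k(x_k(1+y_k))^{N_k}}=\det\Big(I+\frac1{\sigma^2}\sum_kx_kR_k\Big)\prod_k\det\frac{I+y_k\tilde P_k/x_k}{1+y_k}=e^{J(x,\theta)} .
\]
This proves \eqref{eq:lowgoal}.

\section{Proofs of Theorem~\ref{th:opt}(b) and Corollary~\ref{cor:limit}}\label{app:rest}

\begin{IEEEproof}[Proof of Theorem~\ref{th:opt}(b)]
Let $F=\det(I+\sigma^{-2}B_N)$, and put
\[
p(x)=\det\Big(I+\sigma^{-2}\sum_kx_kR_k\Big),\qquad q(y)=\prod_k\det(I+y_k\tilde P_k).
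\]
The Cauchy--Binet formula and unitary invariance give $\EE F=\sum_jp_jq_j\prod_k\binom{N_k}{j_k}^{-1}$. Take the saddle point $(x,\theta)$ of Theorem~\ref{th:fund} and put $\alpha_k=N_k\theta_k$. The equations $u_k=N_k\theta_k$ and $\tau_k=N_k$ show that $\Cp_\alpha(p)$ is attained at $x$, and $\Cp_\alpha(q)$ at $y_k=\theta_k/((1-\theta_k)x_k)$. Substituting in Lemma~\ref{le:cap}(b) gives $\log\EE F\ge J(x,\theta)=N\bar I_N$.

When $N_k=2$, we have $U_k\tilde P_kU_k^*=p'I+(p''-p')ww^*$, where $p'',p'$ are the diagonal entries of $\tilde P_k$ and $w$ is the first column of $U_k$. Hence $\EE[F\mid U_1,\dots,U_k]=w^*Mw$ for a nonnegative definite $M$ depending on $U_1,\dots,U_{k-1}$. Concavity of the logarithm, in an eigenbasis of $M$, gives
\[
\EE_w\log w^*Mw\ge\log\tr M-1=\log\EE_w[w^*Mw]-(1-\log2).
\]
Iterating over $k$, we get $\EE\log F\ge\log\EE F-(1-\log2)K$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:limit}]
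The first claim follows from \eqref{eq:main}. Under the extra hypotheses, $I_N$ is an $O(N^{-1/2})$-Lipschitz function of $(U_1,\dots,U_K)$ for the Frobenius metric. By \cite{MM}, an $L$-Lipschitz function of independent Haar unitaries deviates from its mean by more than $\varepsilon$ with probability at most $2\exp(-c\,\varepsilon^2\min_kN_k/L^2)$, with $c>0$ universal. The Borel--Cantelli lemma gives $I_N-\EE I_N\to0$ almost surely.
\end{IEEEproof}

\section{Fundamental lemmas}

For an invertible $d\times d$ matrix $C$, let $z_i(C)$ be the squared modulus of the $i$th diagonal entry of the triangular factor in its QR decomposition. Equivalently, $z_1(C)\cdots z_i(C)$ is the $i$th leading principal minor of $C^*C$. For positive definite $A$ and Haar $U$, put $\zeta_i(A)=z_i(A^{1/2}U)$.

\begin{lemma}[Gelfand--Naimark formula; see \cite{KK}]\label{le:GN}
If $A$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d>0$, then for $t\in\CC^d$,
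\[
\EE\prod_i\zeta_i(A)^{t_i}=\frac{\det(\lambda_j^{t_i+d-i})_{i,j}}{\det(\lambda_j^{d-i})_{i,j}}\prod_{i<l}\frac{l-i}{t_i-t_l+l-i},
\]
where the singularities on the right are removable.
\end{lemma}

\begin{lemma}[Gaussian determinants]\label{le:gauss}
Let $G$ be a standard Gaussian $d\times m$ matrix, $m\le d$.
\begin{itemize}
\item[(a)] $\EE\log\det(G^*G)=\Phi(d)-\Phi(d-m)$.
\item[(b)] If $m=d$, then $z_i(G)\sim\Gamma_{d+1-i}$ and $z_i(G^{-1})\sim1/\Gamma_i$.
\item[(c)] The leading $m\times m$ block of a $d\times d$ Haar matrix satisfies $\EE\log|\det U_{[m]}|^2=\Phi(m)+\Phi(d-m)-\Phi(d)$.
\item[(d)] $\Phi(n)=\Lambda(n)-n+\delta(n)$, the function $\delta$ increases to $1/2$, and $\delta(2)>0.459$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Parts (a) and (b) follow from Gram--Schmidt orthogonalization, applied to the columns of $G$ or to its rows in reverse order. Part (c) follows from (a), because $G(G^*G)^{-1/2}$ is a Haar isometry. For (d), use $\Phi(n)=n\psi(n+1)-n$ and Binet's formula in the form $\delta(t)=\int_0^\infty e^{-s}\varrho(s/t)\dd s$. Here $\varrho(u)=1/u-1/(e^u-1)$ decreases from $1/2$ to $0$. Finally, $\delta(2)=3+2\psi(1)-2\log2$.
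\end{IEEEproof}

\begin{lemma}[Capacity inequalities]\label{le:cap}
Let $p$ and $q$ be polynomials of the form $\det(I+\sum_kx_kA_k)$ with nonnegative definite $A_k$. Such polynomials are real stable and strongly log-concave, and have nonnegative coefficients.
\begin{itemize}
\item[(a)] (Gurvits \cite{GUR}) For every vector $j$ of positive integers,
\[
p_j\ge\Cp_j(p)\prod_k\frac{j_k^{j_k}e^{-j_k}}{j_k!}.
\]
\item[(b)] (Gurvits and Leake \cite{GL}) If $p$ and $q$ have degree at most $N_k$ in $x_k$, and $\alpha_k=N_k\theta_k$ with $0<\theta_k<1$, then
\[
\sum_jp_jq_j\prod_k\binom{N_k}{j_k}^{-1}\ge\Cp_\alpha(p)\Cp_\alpha(q)\prod_k\big(\theta_k^{\theta_k}(1-\theta_k)^{1-\theta_k}\big)^{N_k}.
\]
\end{itemize}
\end{lemma}

\end{document}
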